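\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\conn}[1]{\stackrel{#1}{\leadsto}}

\begin{document}
\title{Two-dimensional volume-frozen percolation:\\ a short proof of the existence of exceptional scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In volume-frozen percolation on the square lattice, edges open in random order, and a cluster stops growing once it has at least $N$ vertices. Van den Berg and Nolin found a sequence of ``exceptional'' box sizes at which the origin freezes with probability bounded away from $0$, while this probability tends to $0$ between them. We give a short proof of both statements. They are deduced from a single criterion, which involves only circuits and paths of ordinary percolation in disjoint deterministic annuli. The proof needs no random domains and no conditioning, and one count of pairs of vertices replaces the finite-size scaling theorem for the largest cluster.
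\end{abstract}

\section{Introduction}

\subsection{Frozen percolation}

Aldous \cite{Al} constructed, on the binary tree, a percolation process in which clusters stop growing when they become infinite. Benjamini and Schramm observed that there is no such process on $\ZZ^2$ (see \cite{BT}), and this led to models where clusters freeze at a large finite size $N$. Size is measured by the diameter in \cite{BLN,Ki}. We are concerned with the version of van den Berg and Nolin \cite{BN}, where it is measured by the number of vertices.

Let $(\tau_e)$ be independent uniform variables on $[0,1]$, indexed by the edges of $\ZZ^2$. Let $G$ be a finite subgraph of $\ZZ^2$, and let $N \geq 1$. At time $0$, every edge of $G$ is closed. A cluster of open edges is \emph{frozen}, and so are its vertices, if it has at least $N$ vertices. The edge $e$ opens at time $\tau_e$, unless one of its endpoints is already frozen, in which case it stays closed forever.

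The main result of \cite{BN} is that, in a box, the probability that the origin freezes oscillates as the box grows. The underlying cascade of freezings was later analyzed on the triangular lattice by van den Berg, Kiss and Nolin \cite{BKN}, who treated the full plane, and by Lam and Nolin \cite{LN}, who counted the frozen clusters around the origin. Forest fires have exceptional scales as well \cite{BN2}. These works refine the construction of \cite{BN} in order to answer harder questions. As far as we know, the proof in \cite{BN} has remained the simplest one for the result itself.

\subsection{Statement of results}

For real $n \geq 0$, let $B(n)$ be the subgraph of $\ZZ^2$ induced by $[-n,n]^2$, and let $\partial B(n)$ be the set of vertices of sup norm $\lfloor n \rfloor$. We write
$$F_N(n) = \PP(\text{$0$ is frozen at time $1$, for the process in $G = B(n)$}),$$
and $\pi(n)$ for the probability that $0$ is connected to $\partial B(n)$ in critical bond percolation.

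\begin{definition}
The exceptional scales $m_k = m_k(N)$ are given by $m_0 = 1$ and
\begin{equation} \label{def_m}
m_{k+1} = \Big\lceil \sqrt{N / \pi(m_k)} \, \Big\rceil \qquad (k \geq 0).
\end{equation}
\end{definition}

We prove the following two results, which are Theorems 1 and 2 of \cite{BN}.

\begin{theorem} \label{thm1}
Let $k \geq 2$ and $C \geq 1$. If $C^{-1} m_k(N) \leq n(N) \leq C m_k(N)$ for all large $N$, then
$$\liminf_{N \to \infty} F_N(n(N)) > 0.$$
\end{theorem}

\begin{theorem} \label{thm2}
Let $k \geq 0$ and $\epsilon > 0$. There is a constant $C = C(k,\epsilon) \geq 1$ such that, if $C m_k(N) \leq n(N) \leq C^{-1} m_{k+1}(N)$ for all large $N$, then
$$\limsup_{N \to \infty} F_N(n(N)) \leq \epsilon.$$
\end{theorem}

Theorem \ref{thm2} is equivalent to its corollary below, which is the form that we prove first.

\begin{corollary} \label{cor}
Let $k \geq 0$. If $n / m_k \to \infty$ and $n / m_{k+1} \to 0$ as $N \to \infty$, then $F_N(n) \to 0$.
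\end{corollary}

The proofs in \cite{BN} restart the process in the hole that a frozen cluster leaves around $0$. This hole is random, so each theorem is strengthened to a statement about all domains bounded by a circuit in an annulus, and each has its own induction. For Theorem \ref{thm1}, one must also decompose according to the boundary of the hole, decouple its interior from its exterior, and treat the last scale by a separate construction. The freezing times are located with the law of large numbers of Borgs, Chayes, Kesten and Spencer \cite{BCKS} for the largest near-critical cluster.

Here the process is never restarted, and the argument has three steps.
\begin{enumerate}[(1)]
\item One count of pairs of vertices gives all the volume estimates (Lemma \ref{lem_vol}), so that \cite{BCKS} is not used.
\item If a box contains no frozen vertex at a suitable time $p$, then at a suitable later time $q$, its frozen vertices are sandwiched between two sets defined by ordinary percolation (Proposition \ref{prop1}). This holds whatever happens outside the box, and at the last scale as well as at the others.
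\item It is then enough to pass a single piece of information from one scale to the next: \emph{a given deterministic box contains no frozen vertex at a given deterministic time}. The events that pass it on are independent (Proposition \ref{prop2}). Multiplying their probabilities gives Theorem \ref{thm1}, and a union bound gives Theorem \ref{thm2}.
\end{enumerate}

Several ingredients come from earlier work. The cascade, the way of predicting its times, and the use of an open circuit around a dual circuit to trap the origin are due to \cite{BN}. So is the content of Lemma \ref{lem_scales}, which we reprove. Nets of open paths are a standard device, applied to this model in \cite{BKN}. The pair count is the usual moment computation for cluster volumes, as in \cite{Ke86,BCKS}.

\section{Percolation preliminaries}

\subsection{Notations}

An edge $e$ of $\ZZ^2$ is \emph{$t$-open} if $\tau_e \leq t$. Otherwise, its dual edge is \emph{$t$-dual-open}. We write $\conn{t}$ for connection by a $t$-open path, and we set $\pi_t(n) = \PP(0 \conn{t} \partial B(n))$ and $\theta(t) = \pi_t(\infty) = \PP(0 \conn{t} \infty)$. Distances are measured in the sup norm. The annulus $A(n,n')$ is the subgraph induced by the vertices of $B(n') \setminus B(n)$. A circuit in an annulus is always required to surround the inner box, and a dual circuit lies in the annulus if all the edges that it crosses do.

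The words \emph{cluster} and \emph{frozen} always refer to the frozen process in $G$. We use only two of its properties, both immediate from the definition.
\begin{itemize}
\item[(F1)] Clusters at time $t$ are $t$-open, and a frozen cluster never changes.
\item[(F2)] If a connected $t$-open subgraph of $G$ has no frozen vertex at time $t$, then it is contained in one cluster at time $t$. In particular, it has fewer than $N$ vertices.
\end{itemize}

From Section \ref{sec_scales} on, lengths and times are functions of $N$, and inequalities between them are meant for large $N$. The notation $x \ll y$ means that $x/y \to 0$, and $x \asymp y$ means that $x/y$ is bounded away from $0$ and $\infty$. Positive constants $c, C$ do not depend on $N$, and may change from line to line. A statement holds \emph{w.h.p.} if its probability tends to $1$ as $N \to \infty$. Thus ``w.h.p., $E$ implies $E'$'' means that $\PP(E \setminus E') \to 0$.

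\subsection{Classical results}

For $t \in (\frac12,1)$, let $L(t)$ be Kesten's characteristic length: the least $n \geq 1$ such that $[0,n]^2$ has a horizontal $t$-open crossing with probability at least $1 - \epsilon_0$, where $\epsilon_0 > 0$ is a small absolute constant. It is non-increasing in $t$. We use the Harris--FKG inequality, the fact that $\theta$ is an increasing bijection from $[\frac12,1]$ to $[0,1]$ (see \cite{Gr}), and the following standard estimates.

\begin{enumerate}[(i)]
\item \emph{Kesten's relation} (\cite[Theorems 1 and 2]{Ke87}; see also \cite{DMT}). Uniformly in $t \in (\frac12,1)$ and $1 \leq n \leq \infty$,
\begin{equation} \label{kesten}
\pi_t(n) \asymp \pi(\min(n, L(t))).
\end{equation}

\item \emph{One-arm bounds} (from the Russo--Seymour--Welsh theory and the van den Berg--Kesten inequality; see \cite{BK,No}). For some $\alpha > 0$ and all $1 \leq x \leq y$,
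\begin{equation} \label{arm}
c \, (y/x)^{\alpha} \leq \pi(x) / \pi(y) \leq C \, (y/x)^{1/2}.
\end{equation}

\item \emph{Open circuits above $L(t)$.} Let $O_t(n)$ be the event that $A(n,2n)$ contains a $t$-open circuit which is joined to infinity by a $t$-open path. There are $\lambda_1, \lambda_2 > 0$ such that for all $t \in (\frac12,1)$ and $n \geq 1$,
\begin{equation} \label{open}
\PP(O_t(n)) \geq 1 - \lambda_1 e^{-\lambda_2 n / L(t)}.
\end{equation}
This is the exponential bound on the failure of rectangle crossings \cite[Lemma 39]{No}, summed over a bounded number of rectangles at each scale $2^i n$, $i \geq 0$.

\item \emph{Dual circuits up to $L(t)$} (Russo--Seymour--Welsh bounds; see \cite{Ke87,No}). For every $M \geq 1$, there is $\delta_M > 0$ such that for all $t \in (\frac12,\frac34]$ and $2 \leq n \leq M L(t)$,
\begin{equation} \label{dual}
\PP(\text{$A(n,2n)$ contains a $t$-dual-open circuit}) \geq \delta_M.
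\end{equation}
\end{enumerate}

\subsection{Exceptional scales} \label{sec_scales}

A box of size $n$ should freeze when the infinite percolation cluster has about $N$ vertices in it, and this should leave holes whose size is the characteristic length at that time. For $n > \sqrt{N}$, we therefore define $T(n) \in (\frac12,1)$ and $\psi(n)$ by
\begin{equation} \label{def_T}
n^2 \, \theta(T(n)) = N \qquad \text{and} \qquad \psi(n) = L(T(n)).
\end{equation}
For $n \leq \sqrt{N}$, we put $T(n) = 1$. The function $T$ is non-increasing, $\psi$ is non-decreasing, and $T(n) \to \frac12$ if $n \gg \sqrt{N}$. Note also that $m_1 \asymp \sqrt{N}$, and that $m_j > \sqrt{N}$ for all $j \geq 1$.

\begin{lemma} \label{lem_scales}
On lengths larger than $\sqrt{N}$, the map $\psi$ preserves the relations $\asymp$ and $\ll$. Moreover, $\psi(m_{j+1}) \asymp m_j \ll m_{j+1}$ for every $j \geq 0$.
\end{lemma}

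\begin{proof}
By \eqref{arm}, for lengths $x, y \geq 1$, we have $x \asymp y$ if and only if $\pi(x) \asymp \pi(y)$, and $x \ll y$ if and only if $\pi(x) \gg \pi(y)$. By \eqref{kesten} and \eqref{def_m},
$$\pi(\psi(n)) \asymp N / n^2 \qquad \text{and} \qquad \pi(m_j) \asymp N / m_{j+1}^2.$$
The claims about $\psi$ follow. The second relation also shows that $m_j \ll m_{j+1}$ implies $m_{j+1} \ll m_{j+2}$, and clearly $m_0 \ll m_1$.
\end{proof}

We call a length $n$ \emph{admissible} if $n > \sqrt{N}$ and $\psi(n) \ll n$. By Lemma \ref{lem_scales}, a length $n > \sqrt{N}$ is admissible if $n \asymp m_j$ or $m_j \ll n \ll m_{j+1}$ for some $j \geq 1$. In the second case, this is because $m_{j-1} \ll \psi(n) \ll m_j$. Also, if $n$ is admissible and $n \leq n' \asymp n$, then $n'$ is admissible.

\subsection{Volume estimates}

\begin{lemma} \label{lem_vol}
Let $n$ be admissible and $t = T(n)$. Let $r$ be an integer with $\psi(n) \ll r \ll n$, and let $\kappa > 0$ be a constant. Call a vertex $v$ \emph{long} if $v \conn{t} v + \partial B(r)$.
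\begin{enumerate}[(a)]
\item W.h.p., every $v \in B(\kappa n)$ is joined by $t$-open paths to fewer than $N$ vertices of $v + B(r)$.
\item The number $X$ of long vertices in $B(\kappa n)$ satisfies $X/N \to 4 \kappa^2$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the number of ordered pairs $(x,y)$, with $x \in B(2 \kappa n)$ and $d = \|x-y\| \leq 2r$, such that
$$x \conn{t} x + \partial B(d/2) \qquad \text{and} \qquad y \conn{t} y + \partial B(d/2).$$
These two events depend on disjoint sets of edges, since each path can be stopped when it first reaches its target. As $L(t) \leq r$, it follows from \eqref{kesten} and \eqref{arm} that $\pi_t(h)^2 \leq C \theta(t)^2 r / h$ for $1 \leq h \leq r$. We also have $\pi_t(0) = 1 \leq 2 \pi_t(1)$. There are at most $8(d+1)$ vertices at distance $d$ from $x$, so
\begin{equation} \label{pairs}
\EE Z \leq C n^2 \sum_{d=0}^{2r} (d+1) \, \frac{\theta(t)^2 r}{d+1} \leq C n^2 r^2 \theta(t)^2 = C \, \frac{r^2}{n^2} \, N^2 \ll N^2.
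\end{equation}

If some $v \in B(\kappa n)$ is joined to $N$ vertices of $v + B(r)$, then every ordered pair of them is counted in $Z$, so $Z \geq N^2$. Markov's inequality gives (a).

Two vertices at distance more than $2r$ are long independently, and any other pair of long vertices of $B(\kappa n)$ is counted in $Z$. Hence $\operatorname{Var} X \leq \EE Z \ll N^2$. By the Harris--FKG inequality, $\pi_t(r) \, \PP(O_t(r/2)) \leq \theta(t) \leq \pi_t(r)$. Thus \eqref{open} gives $\pi_t(r) \sim \theta(t)$, and $\EE X \sim 4 \kappa^2 n^2 \theta(t) = 4 \kappa^2 N$. Chebyshev's inequality gives (b).
\end{proof}

\begin{lemma} \label{lem_small}
Suppose that $b$ is admissible, or that $b \ll \sqrt{N}$. W.h.p., every connected $T(5b)$-open subgraph of $B(2b)$ has fewer than $N$ vertices.
\end{lemma}

\begin{proof}
If $b \ll \sqrt{N}$, the whole box has fewer than $N$ vertices. Otherwise, apply Lemma \ref{lem_vol} with $n = 5b$ and $\kappa = 2/5$. W.h.p., a connected $T(5b)$-open subgraph of $B(2b)$ with at least $N$ vertices consists of long vertices, by (a). But w.h.p.\ $X < N$, by (b).
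\end{proof}

\section{Successive freezings and proof of Theorem \ref{thm1}}

\subsection{One freezing}

\begin{proposition} \label{prop1}
Let $a$ be admissible, $a \leq b \asymp a$, and $G \supseteq B(2a)$. Put $p = T(5b)$ and $q = T(a)$. W.h.p., if no vertex of $B(2a)$ is frozen at time $p$, then for all $v \in B(a/2)$,
\begin{equation} \label{sandwich}
v \conn{p} \partial B(a) \quad \Longrightarrow \quad \text{$v$ is frozen at time $q$} \quad \Longrightarrow \quad v \conn{q} \partial B(a).
\end{equation}
\end{proposition}

\begin{proof}
We have $p \leq q$, $L(p) \asymp \psi(a)$, and $\rho := a / \psi(a) \to \infty$. Let $s = \lceil \sqrt{a \psi(a)} \, \rceil$ and $r = 3s$, so that $\psi(a) \ll r \ll a$.

We first build a net. By \eqref{open}, with probability at least $1 - C \rho e^{-c \sqrt{\rho}}$, there is a $p$-open circuit in $z + A(s,2s)$ for every $z \in s \ZZ^2 \cap B(a)$. Let $\mathcal{N}$ be the union of these circuits. The circuits around two neighboring points of $s\ZZ^2$ intersect, because their interiors overlap and neither can surround the other. So $\mathcal{N}$ is a connected $p$-open subgraph of $B(2a)$. Every $v \in B(a)$ is surrounded by one of the circuits within $v + B(r)$. Therefore $\mathcal{N}$ meets $\partial B(a)$, and
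\begin{equation} \label{net}
\text{for all $v \in B(a)$, every path from $v$ to $v + \partial B(r)$ meets $\mathcal{N}$.}
\end{equation}
We now apply Lemma \ref{lem_vol} with $n = a$ and $t = q$. W.h.p., the net exists, the conclusion of (a) holds in $B(a)$, and $B(2a/3)$ contains at least $N$ long vertices, since $4(2/3)^2 > 1$. Assume all this, and assume that no vertex of $B(2a)$ is frozen at time $p$.

By (F2), $\mathcal{N}$ is contained in one cluster at time $p$. Let $\mathcal{K}$ be the cluster that contains it at time $q$. If $v \in B(a)$ is frozen at time $q$, then its cluster leaves $v + B(r)$ by (a), and so it meets $\mathcal{N}$. Thus
\begin{equation} \label{unique}
\text{every vertex of $B(a)$ which is frozen at time $q$ belongs to $\mathcal{K}$.}
\end{equation}
Since $\mathcal{K}$ is $q$-open and meets $\partial B(a)$, this proves the second implication in \eqref{sandwich}.

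Next, for each long vertex $v \in B(2a/3)$, add to $\mathcal{N}$ a $q$-open path from $v$ to $v + \partial B(r)$ inside $v + B(r) \subseteq B(a)$. By \eqref{net}, we obtain a connected $q$-open subgraph of $G$ with at least $N$ vertices. By (F2), one of them is frozen at time $q$. This vertex lies in $\mathcal{N}$ or in $B(a)$, hence in $\mathcal{K}$ by \eqref{unique}. So $\mathcal{K}$ is frozen.

Finally, a $p$-open path in $B(a)$ from $v \in B(a/2)$ to $\partial B(a)$ meets $\mathcal{N}$ by \eqref{net}, and it is contained in one cluster at time $p$ by (F2). Hence $v \in \mathcal{K}$, which proves the first implication.
\end{proof}

\subsection{Successive freezings}

Let $G = B(n)$, and fix integers $0 \leq i < k$. A \emph{chain} is a family of lengths $(a_j,b_j)_{i \leq j \leq k}$ such that
\begin{itemize}
\item $a_k = b_k = n/2$;
\item for $i < j \leq k$, $a_j$ is admissible, $a_j \leq b_j \asymp a_j$, and $2 a_{j-1} < b_{j-1} \ll a_j$;
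\item $b_i$ is admissible, or $b_i \ll \sqrt{N}$.
\end{itemize}
Given a chain, we put $p_j = T(5 b_j)$ and $q_j = T(a_j)$. For $i < j \leq k$, we define $E_j = D_j \cap H_j$, where
\begin{itemize}
\item $D_j = \{ A(2a_{j-1}, b_{j-1})$ contains a $q_j$-dual-open circuit$\}$,
\item $H_j = \{ A(b_{j-1}, 2 b_{j-1})$ contains a $p_j$-open circuit $\gamma$ with $\gamma \conn{p_j} \partial B(a_j) \}$.
\end{itemize}
The event $H_j$ depends only on the edges of $A(b_{j-1}, a_j)$. So the events $D_j$ and $H_j$ ($i < j \leq k$) involve disjoint annuli, and they are all independent. Moreover, $H_j \supseteq O_{p_j}(b_{j-1})$, so \eqref{open} gives, for any $K > 0$,
\begin{equation} \label{prob_H}
\PP(H_j) \geq 1 - \lambda_1 e^{-\lambda_2 K} \qquad \text{if } b_{j-1} \geq K \psi(5 b_j).
\end{equation}

\begin{proposition} \label{prop2}
For every chain, w.h.p., $E_{i+1} \cap \dots \cap E_k$ implies that no vertex of $B(2a_i)$ is frozen at time $p_i$.
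\end{proposition}

\begin{proof}
W.h.p., the conclusion of Lemma \ref{lem_small} holds for all of $b_i, \dots, b_k$, and that of Proposition \ref{prop1} holds for all the pairs $(a_j,b_j)$ with $j > i$. Assume this, as well as $E_{i+1} \cap \dots \cap E_k$. We show by downward induction on $j$ that no vertex of $B(2a_j)$ is frozen at time $p_j$. For $j = k$, this follows from Lemma \ref{lem_small}, because $G = B(2 b_k)$.

Suppose that it holds for some $j > i$, so that \eqref{sandwich} applies in $B(a_j/2) \supseteq B(2b_{j-1})$. At time $q_j$, the circuit $\gamma$ given by $H_j$ is then frozen, while no vertex of $B(2a_{j-1})$ is frozen, because of $D_j$. By (F1), a frozen cluster that ever meets $B(2a_{j-1})$ is therefore disjoint from $\gamma$, and so it is contained in $B(2 b_{j-1})$. By Lemma \ref{lem_small}, there is no such cluster at time $p_{j-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

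Let $k \geq 2$ and $n \asymp m_k$. Fix $K > 0$ with $\lambda_1 e^{-\lambda_2 K} \leq \frac12$. Starting from $a_k = b_k = n/2$, define
$$a_{j-1} = m_{j-1}, \qquad b_{j-1} = 4 m_{j-1} + K \psi(5 b_j) \qquad (j = k, \dots, 2).$$
Lemma \ref{lem_scales} gives successively $a_j \asymp b_j \asymp m_j$ for $j = k, \dots, 1$, and these lengths exceed $\sqrt{N}$. So they form a chain, with $i = 1$.

Let $2 \leq j \leq k$. By \eqref{prob_H}, $\PP(H_j) \geq \frac12$. Since $q_j \to \frac12$ and $L(q_j) \asymp m_{j-1}$, we can apply \eqref{dual} to $A(2m_{j-1}, 4m_{j-1})$, and we get $\PP(D_j) \geq c$. Consider one more event,
$$E_1 = \{ 0 \conn{p_1} \partial B(a_1) \}, \qquad \text{for which} \quad \PP(E_1) \geq \theta(p_1) = \frac{N}{25 \, b_1^2} \geq c.$$
It depends only on the edges of $B(a_1)$, so $E_1, \dots, E_k$ are independent. By Proposition \ref{prop2}, followed by Proposition \ref{prop1} for $(a_1,b_1)$ and $v = 0$, w.h.p.\ their intersection implies that $0$ is frozen at time $q_1$. Hence
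$$F_N(n) \geq \prod_{j=1}^k \PP(E_j) - o(1),$$
and the product is bounded away from $0$. \qed

\section{Proof of Theorem \ref{thm2}}

We first prove Corollary \ref{cor}. Let $m_k \ll n \ll m_{k+1}$. If $k = 0$, then $B(n)$ has fewer than $N$ vertices and nothing freezes, so we may assume that $k \geq 1$. Fix an integer $\ell \geq 1$, and let $K = 2^{\ell+1}$. Starting from $a_k = b_k = n/2$, define
$$a_{j-1} = \psi(a_j) / K, \qquad b_{j-1} = K \psi(5 b_j) \qquad (j = k, \dots, 1).$$
Lemma \ref{lem_scales} gives successively $m_j \ll a_j \asymp b_j \ll m_{j+1}$ for $j = k, \dots, 0$, and the monotonicity of $\psi$ gives $K^2 a_j \leq b_j$ for $j < k$. So these lengths form a chain, with $i = 0$. Since $b_0 \ll m_1 \asymp \sqrt{N}$, we have $p_0 = 1$. By Proposition \ref{prop2}, w.h.p., $E_1 \cap \dots \cap E_k$ implies that $0$ is not frozen at time $1$.

Let $1 \leq j \leq k$. The annulus in $D_j$ contains the $\ell$ disjoint annuli $A(2^h a_{j-1}, 2^{h+1} a_{j-1})$, $1 \leq h \leq \ell$, whose radii are at most $K a_{j-1} = L(q_j)$. As $q_j \to \frac12$ and $a_{j-1} \to \infty$, \eqref{dual} and independence give $\PP(D_j^c) \leq (1 - \delta_1)^{\ell}$. Together with \eqref{prob_H}, this yields
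$$\limsup_{N \to \infty} F_N(n) \leq k \Big( (1 - \delta_1)^{\ell} + \lambda_1 e^{-\lambda_2 2^{\ell+1}} \Big).$$
Letting $\ell \to \infty$ proves Corollary \ref{cor}.

Suppose now that Theorem \ref{thm2} fails for some $k$ and $\epsilon$. Taking $C = 1, 2, \dots$ in turn, we find $N_1 < N_2 < \dots$ and $n_1, n_2, \dots$ such that, for all $u \geq 1$,
$$u \, m_k(N_u) \leq n_u \leq u^{-1} m_{k+1}(N_u) \qquad \text{and} \qquad F_{N_u}(n_u) > \epsilon.$$
Set $n(N_u) = n_u$, and $n(N) = \sqrt{m_k(N) m_{k+1}(N)}$ for all other $N$. Then $m_k \ll n \ll m_{k+1}$, but $F_N(n)$ does not tend to $0$. This contradicts Corollary \ref{cor}, and Theorem \ref{thm2} follows. \qed

\end{document}
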